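\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Les}{\mathbb{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\eps}{\epsilon}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\d{\partial}
\def\proof{\noindent{\it Proof: }}
\def\qed{\unskip\nobreak\hfill$\Box$\vspace{1ex}}

\begin{document}

\title{Blaschke's problem in arbitrary dimension\\ and codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give the local classification of the pairs of conformal immersions
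$f,\tilde f\colon M^n\to\Sf^N$, $n\geq 3$, that envelop a common congruence
of $n$-spheres. The codimension is arbitrary and the congruence need not be
regular. Such pairs are built from curves, from S-Willmore surfaces that are
isometric to their duals, or from minimal Kaehler cones. The last two families
already occur for hypersurfaces, and the second one is missing from the
earlier classification of that case.
\end{abstract}

\section{Introduction}

A two-parameter family of spheres in three-space has in general two envelopes,
whose points correspond when they lie on the same sphere. Blaschke \cite{bl}
asked when this correspondence is conformal. Leaving aside envelopes that
differ by a M\"obius transformation, he found Darboux pairs of isothermic
surfaces and pairs of dual Willmore surfaces. Two surfaces are \emph{dual} if
they induce conformal metrics and have the same central sphere congruence. In
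higher codimension, the surfaces that have a dual are the \emph{S-Willmore}
surfaces of Ejiri \cite{ej}, and Ma \cite{ma} proved that with this change
Blaschke's answer holds for surfaces of any codimension.

Less is known in dimension $n\geq 3$. Tojeiro \cite{to} classified the
conformal envelopes of \emph{Ribaucour} congruences in any codimension.
Dajczer and Tojeiro \cite{dt1} studied hypersurfaces that envelop a regular
congruence. Their Theorem 1 states that a nontrivial pair is always Ribaucour
and consists of cylinders, cones or rotation hypersurfaces over curves.

In this article we remove the assumptions on the codimension and on the
congruence. We regard $\Sf^N\supset\R^N$ as the set of null lines of Minkowski
space $\Les^{N+2}$, so that $n$-spheres are Lorentzian subspaces of dimension
$n+2$. A \emph{solution of Blaschke's problem} is a pair of immersions
$f,\tilde f\colon M^n\to\Sf^N$ that induce conformal metrics and such that, for
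each $x\in M^n$, the points $f(x)$ and $\tilde f(x)$ are distinct and some
$n$-sphere $V(x)$ is tangent to $f$ and $\tilde f$ at these points. The
congruence is \emph{regular} if $x\mapsto V(x)$ is an immersion. The solution is
\emph{trivial} if $\tilde f=\tau\circ f$ for a M\"obius transformation $\tau$.
Two constructions are needed to state the result.

\medskip\noindent\emph{Warped products.} For $0\neq q\in\Les^{m+2}$, the quadric
$\Q_q=\{v:\<v,v\>=0,\ \<v,q\>=1\}$ has constant curvature $-\<q,q\>$ and is
identified with an open dense subset of $\Sf^m$. It has two components if $q$
is space-like. Take an orthogonal decomposition
$\Les^{N+2}=\Les^{m+2}\oplus\R^{m_1}\oplus\cdots\oplus\R^{m_\ell}$, mutually
orthogonal nonzero vectors $q_1,\dots,q_\ell\in\Les^{m+2}$, and arbitrary
immersions
$$
h_i\colon M_i\to\mathcal P_i=\{u+tq_i:\ u\in\R^{m_i},\ |u|^2+\<q_i,q_i\>t^2+2t=0\}.
$$
Here $\mathcal P_i$ is a space form of curvature $\<q_i,q_i\>$. If
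$f_0=[F_0]\colon M_0\to\Sf^m$ takes values in each $\Q_{q_i}$, the \emph{warped
product over $f_0$} with these data is
$$
f=\Big[F_0+\sum_i\<F_0,q_i\>h_i\Big]\colon M_0\times M_1\times\cdots\times M_\ell\to\Sf^N.
$$
Suppose that $\ell=1$ and $h_1$ is the identity. Up to a M\"obius
transformation, $f$ is then the cylinder over $f_0$, the cone over $f_0$ times a
Euclidean factor, or the rotation submanifold with profile $f_0$, according as
$q_1$ is null, time-like or space-like.

\medskip\noindent\emph{Conical pairs.} An immersion $\Phi$ into a vector space is
a \emph{cone} if $\Phi=\Phi_*R$ for a tangent vector field $R$. A
\emph{minimal Kaehler cone} is a Euclidean cone whose metric is Kaehler and
whose second fundamental form satisfies $\a(JX,Y)=\a(X,JY)$. Its
\emph{associated family} is $\Phi^\theta=\Phi_*(\cos\theta\,R+\sin\theta\,JR)$;
see \cite{dg} and \cite{dt2}. Take an orthogonal decomposition
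$\Les^{N+2}=\Les_0\oplus\R^{N_1}\oplus\cdots\oplus\R^{N_r}$, $r\geq0$, and a
product of cones $\Phi=(\Phi_0,\dots,\Phi_r)\colon C^{n+2}\to\Les^{N+2}$ with
$\Phi_0$ Lorentzian. Define $\tilde\Phi=(\tilde\Phi_0,\dots,\tilde\Phi_r)$ as
follows.
\begin{itemize}
\item $\tilde\Phi_0=\tau\circ\Phi_0$, where $\tau\in O(\Les_0)$ and the image of
$\tau-I$ lies in every tangent space of $\Phi_0$.
\item For $j\geq1$, either $\tilde\Phi_j=-\Phi_j$, or $\Phi_j$ is a minimal
Kaehler cone and $\tilde\Phi_j=\Phi_j^{\theta_j}$ with $0<\theta_j<\pi$. In the
latter case we call $\Phi_j$ a \emph{Kaehler factor}.
\end{itemize}
Let $M^n\subset\{\<\Phi,\Phi\>=0\}$ be transversal to $R$, and let $\Phi$ and
$\tilde\Phi$ be linearly independent along $M^n$. The restrictions of $[\Phi]$
and $[\tilde\Phi]$ to $M^n$ form a \emph{conical pair}.

\begin{theorem}\label{main}
Let $f,\tilde f\colon M^n\to\Sf^N$, $n\geq3$, be a solution of Blaschke's
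problem. Then every point of an open dense subset of $M^n$ has a neighborhood
on which $f$ and $\tilde f$ are one of the following:
\begin{itemize}
\item[$(i)$] Warped products, with the same data and $\ell=1$, over two curves
that envelop a common circle congruence and have the same arc length in
$\Q_{q_1}$.
\item[$(ii)$] Warped products, with the same data and $\ell\in\{1,2\}$, over two
dual S-Willmore surfaces that induce the same metric from each $\Q_{q_i}$.
\item[$(iii)$] A conical pair.
\end{itemize}
Conversely, all these pairs are solutions of Blaschke's problem.
\end{theorem}

In $(i)$ and $(ii)$ it is understood that corresponding points of the two
curves or surfaces are distinct. There are nontrivial solutions of type $(ii)$
for both values of $\ell$. A conical pair is trivial precisely when all its
Kaehler factors are holomorphic, and otherwise its congruence is nowhere
regular. For hypersurfaces the result reads as follows.

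\begin{theorem}\label{hyp}
Let $f,\tilde f\colon M^n\to\Sf^{n+1}$, $n\geq3$, be a solution of Blaschke's
problem that is not trivial on any open subset. Then, locally on an open dense
subset and up to a M\"obius transformation, $f$ and $\tilde f$ are one of the
following:
\begin{itemize}
\item[$(i)$] Cylinders, cones times $\R^{n-2}$, or rotation hypersurfaces over
two curves with the same arc length in a two-dimensional space form.
\item[$(ii)$] Cylinders, cones times $\R^{n-3}$, or rotation hypersurfaces over
two isometric dual Willmore surfaces in a three-dimensional space form.
\item[$(iii)$] A conical pair in which $\Phi_0$ is the identity of
$\Les^{n+2-2d}$, $r=1$, and $\Phi_1\colon C^{2d}\to\R^{2d+1}$ is a Kaehler factor
that is not totally geodesic.
\end{itemize}
For every $n\geq3$, each of the three kinds in $(ii)$ contains nontrivial
solutions with regular congruence. Pairs as in $(iii)$ exist for every
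$n\geq 3$; they are nontrivial and nowhere regular.
\end{theorem}

The surfaces in $(ii)$ are given by the solutions of the equation
$$
H_z\phi_z=H^2+\cos\phi-b,\qquad b\in\R,
$$
for two real functions, and depend on two functions of one variable.
Proposition~\ref{pde} gives the precise statement. In higher codimension we
reduce case $(ii)$ of Theorem~\ref{main} to the stated class of surfaces, but we
do not parametrize that class.

Case $(i)$ of Theorem~\ref{hyp} is the list in \cite{dt1}. Case $(ii)$ shows that
\emph{Theorem 1 of \cite{dt1} is not correct as stated}. Example~\ref{hopf} is
an explicit counterexample that can be checked independently of the rest of the
paper, and Remark~\ref{gap} locates the gap.

The proof of Theorem~\ref{main} does not use conformal rigidity, which is what
ties the argument in \cite{dt1} to hypersurfaces. To a solution we attach an
orthogonal tensor $T$ and a vector field $w$. The main lemma shows that if $T$
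is not symmetric, then either $w$ is a Killing field or $T$ has a single pair
of nonreal eigenvalues, whose plane contains $w$. In the first case $T$ extends
to a parallel tensor on a cone of dimension $n+2$, and this cone splits. In the
second case the pair is a warped product over surfaces.

The use of the complex eigenbundles of an orthogonal tensor is borrowed from
the solution of Samuel's problem in \cite{dt2}, where minimal Kaehler cones and
warped products in the sense of N\"olker \cite{no} also appear. The splitting of
the cone is a Lorentzian analogue of the theorem of Dajczer and Gromoll
\cite{dg} on isometric immersions with the same Gauss map. The case of symmetric
$T$ is essentially that of \cite{to} and \cite[Section 5]{dt1}; we include a
proof.

\section{Conformally deformable submanifolds}

In this section we prove the converse part of Theorem~\ref{main} and give two
explicit examples.

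\begin{proposition}\label{warp}
Let $(f_0,\tilde f_0)$ be a solution of Blaschke's problem of any dimension such
that $f_0$ and $\tilde f_0$ induce the same metric from each $\Q_{q_i}$. Then the
warped products over $f_0$ and $\tilde f_0$ with the same data form a solution.
\end{proposition}

\proof Write $h_i=u_i+t_iq_i$, so that $\<h_i,h_i\>=-2t_i$. Then
$\Lambda v=v+\sum_i\<v,q_i\>h_i$ defines at each point a linear isometric
embedding of $\Les^{m+2}$, whose image is orthogonal to the tangent spaces of all
the $h_i$. Choose lifts $F_0,G_0$ of $f_0,\tilde f_0$ that induce the same metric
$g_0$. The metrics induced from $\Q_{q_i}$ are $\<F_0,q_i\>^{-2}g_0$ and
$\<G_0,q_i\>^{-2}g_0$, hence $\<G_0,q_i\>=\pm\<F_0,q_i\>$. Therefore $\Lambda F_0$
and $\Lambda G_0$ both induce the metric $g_0+\sum_i\<F_0,q_i\>^2g_i$, where $g_i$
is induced by $h_i$. If $V_0$ is the congruence of $(f_0,\tilde f_0)$, both are
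tangent to $\Lambda V_0\oplus\bigoplus_ih_{i*}TM_i$.\qed

We call a minimal Kaehler cone \emph{holomorphic} if it is so with respect to an
orthogonal complex structure on its linear span. All factors are taken to be
connected.

\begin{proposition}\label{conical}
A conical pair is a solution of Blaschke's problem. It is trivial if and only if
all its Kaehler factors are holomorphic. If it has a Kaehler factor, then its
congruence is nowhere regular.
\end{proposition}

\proof For any cone, differentiating $\Phi=\Phi_*R$ gives $\nabla R=I$ and
$\a(R,\cdot)=0$. For a minimal Kaehler cone we get also $\a(JR,\cdot)=0$, hence
$\Phi^\theta_*=\Phi_*(\cos\theta I+\sin\theta J)$. Thus, for a conical pair,
$\tilde\Phi_*=\Phi_*\T$ and $\tilde\Phi=\Phi_*\T R$ for an orthogonal tensor $\T$
on $C$. It follows that along $M^n$ both maps are null, induce the same metric
and are tangent to $V=\Phi_*TC$.

Let $\Phi_j$ be a Kaehler factor. The field $JR_j$ is tangent to
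$\{\<\Phi,\Phi\>=0\}$, and it is independent of $R$ on the dense set where
$\Phi_j\neq0$. Since $V$ is constant along both $R$ and $JR_j$, the congruence is
nowhere regular.

If the Kaehler factors are holomorphic, then $\tilde\Phi$ differs from $\Phi$ by
a linear isometry. Conversely, suppose that the pair is trivial. Since the lifts
induce the same metric, $\tilde\Phi=\sigma\Phi$ on $M^n$ for a linear isometry
$\sigma$. By homogeneity this holds on an open subset of $\{\<\Phi,\Phi\>=0\}$,
which projects onto an open subset of each factor $C_j$, $j\geq 1$, because
$\Phi_0\neq0$. Differentiating along $JR_j$ gives
$\sigma\Phi_j^{\pi/2}=\Phi_j^{\theta_j+\pi/2}$. Differentiating again gives
$\sigma\Phi_{j*}=\Phi_{j*}(\cos\theta_jI+\sin\theta_jJ)$, on all of $C_j$ by
analyticity. Hence $\mathcal J=(\sigma-\cos\theta_jI)/\sin\theta_j$ satisfies
$\mathcal J\Phi_{j*}=\Phi_{j*}J$. So $\mathcal J^2=-I$ on the span of $\Phi_j$,
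and $\mathcal J$ is skew-symmetric there because $\sigma$ is orthogonal.\qed

\begin{example}\label{quartic}\rm
The curve $(1,z,z^2,z^3,z^4)$ and its derivative are isotropic for the
nondegenerate quadratic form $x_0x_4-4x_1x_3+3x_2^2$. After a linear change of
coordinates we obtain a curve $\gamma$ that spans $\C^5$ and satisfies
$\gamma\cdot\gamma=\gamma'\cdot\gamma'=0$ for the standard form. The holomorphic
immersion $(z,\zeta)\mapsto\zeta\gamma(z)$, $\zeta\neq0$, has isotropic tangent
spaces. Hence its real part is a minimal Kaehler cone $C^4\to\R^5$, which spans
$\R^5$.
\end{example}

The next example is the cone over a Willmore Hopf surface of Pinkall \cite{pi},
together with the cone over its dual.

\begin{example}\label{hopf}\rm
Let $k(s)$ be a nowhere vanishing local solution of $k''+2k(1+k^2)=0$. Let
$\gamma$ be a curve in $\C^2=\R^4$ with $\gamma''=-\gamma+2ik\gamma'$ such that
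$(\gamma,\gamma')$ is a unitary basis. The function $\delta=1+k^2-ik'$ satisfies
$\delta'=2ik\delta$. Set
$$
\tilde\gamma=\delta^{-1}\big((\delta-2)\gamma+2ik\gamma'\big),\quad\mbox{so that}\quad
\tilde\gamma'=\delta^{-1}\big(2ik\gamma+(\bar\delta-2)\gamma'\big).
$$
Since $|\delta-2|^2+4k^2=|\delta|^2$, the basis $(\tilde\gamma,\tilde\gamma')$ is
unitary. Its determinant is $(\bar\delta/\delta)\det(\gamma,\gamma')$, whose
logarithmic derivative is $-2ik$. Hence
$\tilde\gamma''=-\tilde\gamma-2ik\tilde\gamma'$. Moreover,
$\delta+\bar\delta=2+2k^2$ gives $k\gamma+i\gamma'=k\tilde\gamma-i\tilde\gamma'$.

Define hypersurfaces of $\R^4$ by $f(s,\zeta)=\zeta\gamma(s)$ and
$\tilde f(s,\zeta)=\zeta\tilde\gamma(s)$, $\zeta\in\C\setminus\{0\}$. Both induce
the metric $|d\zeta|^2+|\zeta|^2ds^2$. Their unit normals
$\nu=i\zeta\gamma'/|\zeta|$ and $\tilde\nu=-i\zeta\tilde\gamma'/|\zeta|$ satisfy
$$
f+\frac{|\zeta|}{k}\,\nu=\tilde f+\frac{|\zeta|}{k}\,\tilde\nu,
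$$
so they envelop a common congruence of spheres of radius $|\zeta/k|$. Both shape
operators vanish in the radial direction. In the directions of $s$ and
$\arg\zeta$ they are
$$
\frac1{|\zeta|}\begin{pmatrix}2k&1\\1&0\end{pmatrix}\qquad\mbox{and}\qquad
\frac1{|\zeta|}\begin{pmatrix}2k&-1\\-1&0\end{pmatrix}.
$$
These do not commute, so the solution is nontrivial. The principal curvatures
$0$ and $(k\pm\sqrt{k^2+1})/|\zeta|$ differ from $k/|\zeta|$, so the congruence is
regular. Multiplying by $\R^{n-3}$ gives an example in each dimension $n\geq3$.
It has no principal curvature of multiplicity at least $n-1$, whereas all
hypersurfaces listed in \cite[Theorem 1]{dt1} have one.
\end{example}

\begin{remark}\label{gap}\rm
Example~\ref{hopf} contradicts Proposition 16 of \cite{dt1}. For a Bonnet pair,
the proof given there compares the two surfaces of centers. It finds that their
second fundamental forms differ in the sign of the off-diagonal entry, and
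concludes that they are not congruent. This does not follow when the diagonal
entries vanish, for then the two forms differ only by the choice of the normal.
\end{remark}

\section{A necessary condition for a solution}

Let $(f,\tilde f)$ be a solution of Blaschke's problem, for now of any dimension.
There are unique lifts $F,G$ of $f,\tilde f$ to the future light cone that induce
the same metric on $M^n$ and satisfy $\<F,G\>=-1$. We endow $M^n$ with this metric
and its Levi-Civita connection $\nabla$, write $\d$ for the derivative in
$\Les^{N+2}$, and set $(X\wedge Y)Z=\<Y,Z\>X-\<X,Z\>Y$.

Let $W$ be the orthogonal complement of $\spa\{F,G\}$ in $V$. Since $F_*$ and
$G_*$ take values in $V$, there are an isometry $X\mapsto\hat X$ of $TM$ onto $W$,
an orthogonal tensor $T$ and a vector field $w$ such that
\begin{equation}\label{FG}
F_*X=\hat X+\<w,X\>F,\qquad G_*X=\widehat{TX}-\<w,X\>G.
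\end{equation}
Consequently,
\begin{equation}\label{dW}
\d_X\hat Y=\widehat{D_XY}+\<TX,Y\>F+\<X,Y\>G+\a(X,Y),
\end{equation}
where $D$ is a metric connection and $\a$ takes values in $V^\perp$. For a section
$\xi$ of $V^\perp$, the $V$-component of $\d_X\xi$ is $-\widehat{A_\xi X}$, where
$\<A_\xi X,Y\>=\<\a(X,Y),\xi\>$. The congruence is regular exactly where
$\Delta=\{X:\a(X,\cdot)=0\}$ is zero. Sums over $A$ below run over the $A_\xi$
for $\xi$ in an orthonormal basis of $V^\perp$.

\begin{lemma}\label{structure}
The following hold:
\begin{itemize}
\item[$(a)$] $D_X=\nabla_X+w\wedge X$ and $T^{-1}\circ D_X\circ T=\nabla_X-w\wedge X$. Hence
\begin{equation}\label{dT}
\nabla_XT=-(w\wedge X)T-T(w\wedge X).
\end{equation}
\item[$(b)$] $\a$ is symmetric and $\a(TX,Y)=\a(X,TY)$.
\item[$(c)$] The tensor $S=\nabla w-\frac12(T^{-1}-T)$ is symmetric.
\item[$(d)$] $\sum(AX\wedge AY-ATX\wedge ATY)=2(SX\wedge Y+X\wedge SY)$.
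\end{itemize}
\end{lemma}

\proof The one-forms in (\ref{FG}) are closed. The $W$-components of this
condition say that $D$ has torsion $\<w,X\>Y-\<w,Y\>X$ and that $D'=T^{-1}DT$ has
the opposite torsion. A metric connection is determined by its torsion, so $(a)$
follows. The $V^\perp$-components give $(b)$. The $F$-component of $d(F_*)=0$ is
$\<\nabla_Xw,Y\>-\<\nabla_Yw,X\>=\<(T^{-1}-T)X,Y\>$, which is $(c)$.

Flatness of $\d$ and (\ref{dW}) give the curvature of $D$:
$$
R^D(X,Y)=-X\wedge TY-TX\wedge Y+\sum AX\wedge AY.
$$
Since $R^{D'}=T^{-1}R^DT$, and $T^{-1}A=AT$ by $(b)$, we also have
$$
R^{D'}(X,Y)=-T^{-1}X\wedge Y-X\wedge T^{-1}Y+\sum ATX\wedge ATY.
$$
On the other hand, $(R^D-R^{D'})(X,Y)=2(\nabla_Xw\wedge Y+X\wedge\nabla_Yw)$ by
$(a)$. Comparing these and using $(c)$ yields $(d)$.\qed

We extend all tensors complex multilinearly and denote by $E_\lambda$ the
eigenspaces of $T$. Then $\<E_\lambda,E_\mu\>=0$ unless $\mu=\bar\lambda$, and by
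$(b)$
\begin{equation}\label{adapted}
\a(E_\lambda,E_\mu)=0\quad\mbox{unless}\quad\mu=\lambda.
\end{equation}
For $\eps=\pm1$ we regard $E_\eps$ as a real subspace, and write $w_\eps$ for the
component of $w$ in it. Let $U=(E_1\oplus E_{-1})^\perp$.

Let $M^*$ be the open dense set of points near which the eigenvalues of $T$ have
constant multiplicities and each of $w_1$, $w_{-1}$, $S$ is either identically
zero or nowhere zero. On $M^*$, applying (\ref{dT}) to a section $Y$ of $E_\eps$
gives
\begin{equation}\label{dY}
(T-\eps I)\nabla_XY=(T+\eps I)(\<X,Y\>w-\<w,Y\>X).
\end{equation}
The $E_\eps$-component of this equation reads $\<X,Y\>w_\eps=\<w,Y\>X$ for
$X\in E_\eps$. Therefore
\begin{equation}\label{rank1}
w_\eps\neq0\quad\mbox{implies}\quad\dim E_\eps=1.
\end{equation}

\section{The main lemma}

By Lemma~\ref{structure}$(c)$, the tensor $S$ vanishes exactly when $w$ is a
Killing field. We first interpret this condition. Let $\nabla^V$ be the
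connection that $\d$ induces on $V$, and define an orthogonal endomorphism $\T$
of $V$ by
\begin{equation}\label{calT}
\T F=G,\qquad\T\hat Y=\widehat{TY}-2\<w,Y\>G,\qquad\T G=F-2\widehat{Tw}+2|w|^2G.
\end{equation}

\begin{lemma}\label{parallel}
If $S\equiv0$, then $\T$ is parallel with respect to $\nabla^V$.
\end{lemma}

\proof By (\ref{FG}) we have $\T F_*=G_*$, that is, $(\nabla^V_X\T)F=0$. Next,
\begin{align*}
\nabla^V_X(\T\hat Y)&=\widehat{D_XTY}+\<X,Y\>F+\big(\<X,TY\>-2X\<w,Y\>\big)G-2\<w,Y\>G_*X,\\
\T\nabla^V_X\hat Y&=\widehat{TD_XY}+\big(\<TX,Y\>-2\<w,D_XY\>\big)G+\<X,Y\>\T G.
\end{align*}
By Lemma~\ref{structure}$(a)$ we have $D_XTY-TD_XY=-2\<X,Y\>Tw+2\<w,Y\>TX$ and
$D_Xw=\nabla_Xw+\<w,X\>w-|w|^2X$. Subtracting the two lines gives
$$
(\nabla^V_X\T)\hat Y=-2\<SX,Y\>G=0.
$$
The skew-symmetric map $\T^{-1}\nabla^V_X\T$ thus vanishes on a hyperplane of $V$,
so it is zero.\qed

\begin{lemma}\label{key}
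Assume that $U\neq0$ on an open subset of $M^*$. There the following hold:
\begin{itemize}
\item[$(a)$] Let $e\in E_\lambda$, where $\lambda\notin\R$ and $\<e,\bar e\>=1$.
Then $Se\in\C\bar e$, and $S$ vanishes on $\{e,\bar e\}^\perp$. In particular,
$S=0$ if $\dim U>2$. Moreover, for every unit vector $Y\in E_\eps$,
\begin{equation}\label{G2}
(1-\eps\lambda)\<\a(e,e),\a(Y,Y)\>=2\<Se,e\>.
\end{equation}
\item[$(b)$] If $w_\eps\neq0$, then $S=0$ and $w_\eps\in\Delta$.
\item[$(c)$] If $S\equiv0$, then $w\in\Delta$.
\end{itemize}
Part $(a)$ holds at every point of $M^n$ where $U\neq0$.
\end{lemma}

\proof For $Y\in E_\mu$, Lemma~\ref{structure}$(d)$ reads
\begin{equation}\label{G}
(1-\lambda\mu)\sum Ae\wedge AY=2(Se\wedge Y+e\wedge SY).
\end{equation}
Taking $Y=\bar e$ gives $Se\wedge\bar e+e\wedge S\bar e=0$. Hence $S$ preserves
$\spa\{e,\bar e\}$ and has trace zero on it, which means that $Se\in\C\bar e$.

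Now let $Y\in E_\mu$ be orthogonal to $e$ and $\bar e$, and apply (\ref{G}) to
$\bar e$. The right-hand side gives $-2SY$. The left-hand side gives zero, since
$\a(e,\bar e)=0$ and $(1-\lambda\mu)\a(Y,\bar e)=0$ by (\ref{adapted}). Such
vectors $Y$ span $\{e,\bar e\}^\perp$, so $S$ vanishes there. If $\dim U>2$, we
use two orthogonal planes of this kind and get $S=0$. Finally, for a unit
$Y\in E_\eps$, apply (\ref{G}) to $e$ and take the inner product with $Y$. This
gives (\ref{G2}) and proves $(a)$.

Suppose that $w_\eps\neq0$. By (\ref{rank1}), $E_\eps$ is spanned by a unit vector
field $Y$, and $a=\<w,Y\>\neq0$. Extend $e$ to a local section of $E_\lambda$. By
(\ref{dY}),
$$
\nabla_eY=-a\sigma e,\quad\mbox{where}\quad
\sigma=\frac{\lambda+\eps}{\lambda-\eps}\in i\R\setminus\{0\}.
$$
Hence $\<[e,\bar e],Y\>=2a\sigma\neq0$. Also $\d_e\hat Y=-a(\sigma+1)\hat e$ by
(\ref{dW}). Since $\a(e,\bar e)=0$, both $\d_{\bar e}\d_e\hat Y$ and its conjugate
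lie in $V\otimes\C$. Therefore
$$
0=\a([e,\bar e],Y)=2a\sigma\,\a(Y,Y).
$$
By (\ref{adapted}) we get $Y\in\Delta$. Then $\<Se,e\>=0$ by (\ref{G2}), so $S=0$
by $(a)$. This proves $(b)$.

Suppose that $S\equiv0$. The curvature $R^V$ of $\nabla^V$ annihilates $F$ and
$G$, because their derivatives lie in $V$. By Lemma~\ref{parallel} it commutes
with $\T$, so it also annihilates $\T^{-1}F=G+2\hat w+2|w|^2F$. Thus
$R^V\hat w=0$. By the Gauss equation of $V\subset\Les^{N+2}$, this means that
$$
\<\a(Y,w),\a(X,Z)\>=\<\a(X,w),\a(Y,Z)\>\quad\mbox{for all }X,Y,Z.
$$
Let $\lambda\notin\R$, and let $w_\lambda$ be the component of $w$ in $E_\lambda$.
Take $Y\in E_\lambda$, $X=\bar w_\lambda$ and $Z=\bar Y$. By (\ref{adapted}), the
equation becomes $|\a(Y,w_\lambda)|^2=0$. Hence $w_\lambda\in\Delta\otimes\C$, and
$(c)$ follows from this and $(b)$.\qed

\begin{corollary}\label{nontrivial}
Let $n\geq3$, and suppose that $U\neq0$ and $S\neq0$ at $x\in M^n$. Then the
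congruence is regular at $x$, and the solution is not trivial on any
neighborhood of $x$.
\end{corollary}

\proof By Lemma~\ref{key}$(a)$ we have $\dim U=2$ and $\<Se,e\>\neq0$. So some
$E_\eps$ is nonzero, and $\<\a(e,e),\a(Y,Y)\>\neq0$ for every unit $Y\in E_{\pm1}$.
Since $\Delta$ is $T$-invariant, it follows that $\Delta=0$.

By (\ref{FG}), (\ref{dW}) and Lemma~\ref{structure}$(a)$, the second fundamental
forms of $F$ and $G$ in $\Les^{N+2}$ are
\begin{align*}
\a^F(X,Z)&\equiv\a(X,Z)+\<X,Z\>(G+\hat w)\pmod F,\\
\a^G(X,Z)&\equiv\a(X,TZ)+\<X,Z\>(F-\widehat{Tw})\pmod G.
\end{align*}
Thus, for a unit $Y\in E_\eps$, the number
$\<\a^F(e,e),\a^F(Y,Y)-\a^F(e,\bar e)\>$ equals $\<\a(e,e),\a(Y,Y)\>\neq0$. The same
expression for $G$ is $\eps\lambda$ times this number, and $\eps\lambda\neq1$. If
the solution were trivial, the isometric lifts $F$ and $G$ would differ by a
linear isometry and the two numbers would agree.\qed

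\section{Proof of Theorem \ref{main}}

The next two lemmas produce the warped products and the conical pairs.

\begin{lemma}\label{split}
On an open subset of $M^*$, let $\mathcal E\subset\{1,-1\}$ be a nonempty set such
that $E_\eps\neq0$ and $w_\eps=0$ for $\eps\in\mathcal E$. Let $E^0$ be the
orthogonal complement of these $E_\eps$. Then $E^0$ is integrable, and locally
$f$ and $\tilde f$ are warped products, with the same data
$(q_\eps,h_\eps)_{\eps\in\mathcal E}$, over their restrictions to a leaf $M_0$ of
$E^0$. The restrictions $F_0,G_0$ of $F,G$ define a solution whose tensor is
$T|_{E^0}$, and $\<G_0,q_\eps\>=\eps\<F_0,q_\eps\>\neq0$.
\end{lemma}

\proof Let $K_\eps$ be the skew-symmetric tensor that equals
$(T-\eps I)^{-1}(T+\eps I)$ on $U$ and vanishes on $U^\perp$. Define $\rho_\eps>0$
by $\rho_\eps^2=\det(T-\eps I)|_U$, with $\rho_\eps=1$ if $U=0$. On $U$ we have
$2(T-\eps I)^{-1}T=I+K_\eps$, so (\ref{dT}) gives
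$$
X(\log\rho_\eps^2)=-\operatorname{trace}\big(K_\eps(w\wedge X)\big)=-2\<K_\eps w,X\>.
$$
In particular $\rho_\eps$ is constant along $E_1\oplus E_{-1}$. For
$\eps\in\mathcal E$ and a section $Y$ of $E_\eps$, equation (\ref{dY}) now says that
\begin{equation}\label{umb}
(\nabla_XY)_{E_\eps^\perp}=-\<X,Y\>\operatorname{grad}\log\rho_\eps
\quad\mbox{for all }X\in TM.
\end{equation}
Hence $E_\eps$ is umbilical and $E_\eps^\perp$ is totally geodesic. If $\mathcal E$
has two elements, (\ref{umb}) also shows that $E_1\oplus E_{-1}$ is integrable. So
locally $M^n=M_0\times\prod_{\eps\in\mathcal E}M_\eps$, with factors tangent to
$E^0$ and to the $E_\eps$.

Let $Y$ be the lift of a vector field on $M_\eps$, and let $X$ be the lift of one
on another factor. Then $F_*Y=\hat Y=\eps G_*Y$. By (\ref{umb}) and $[X,Y]=0$ we
have $\nabla_XY=X(\log\rho_\eps)Y$. So (\ref{dW}) and (\ref{adapted}) give
$\d_X(F_*Y)=X(\log\rho_\eps)F_*Y$. Thus $F_*Y/\rho_\eps$ depends only on the point
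of $M_\eps$. Integrating, we obtain
$$
F=F_0+\sum\rho_\eps h_\eps,\qquad G=G_0+\sum\eps\rho_\eps h_\eps,
$$
where $h_\eps\colon M_\eps\to\Les^{N+2}$ is an immersion that vanishes at a base
point, and $F_0,G_0$ are the restrictions to the leaf through the base points.

Let $B_\eps$ be the linear span of $h_\eps$, which is also the span of its tangent
spaces. If $\mathcal E$ has two elements, then $B_1\perp B_{-1}$ because
$F_*E_1\perp F_*E_{-1}$. Since $F$ and $G$ are null,
$$
\<F_0/\rho_\eps,h_\eps\>=\<\eps G_0/\rho_\eps,h_\eps\>=-\tfrac12\<h_\eps,h_\eps\>.
$$
Hence $F_0/\rho_\eps$ and $\eps G_0/\rho_\eps$ define the same linear form
$\chi_\eps$ on $B_\eps$, which does not depend on the point of $M_0$. Its kernel
$\R^{m_\eps}$ is orthogonal to the time-like vector $F_0+G_0$, so it is Euclidean.
Moreover $\chi_\eps\neq0$, for otherwise $h_\eps$ would be a null vector of this
kernel and would vanish identically.

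Let $q_\eps\in B_\eps$ be orthogonal to $\R^{m_\eps}$ with $\chi_\eps(q_\eps)=1$.
Then $h_\eps=u+tq_\eps$, where $u\in\R^{m_\eps}$ and
$t=\chi_\eps(h_\eps)=-\frac12\<h_\eps,h_\eps\>$. That is, $h_\eps$ takes values in
$\mathcal P_\eps$. The orthogonal complement $\Les^{m+2}$ of the $\R^{m_\eps}$
contains $F_0$, $G_0$ and the $q_\eps$, and
$\<F_0,q_\eps\>=\rho_\eps=\eps\<G_0,q_\eps\>$. Finally, restricting (\ref{FG}) to
the $T$-invariant distribution $E^0$ shows that $(F_0,G_0)$ is a solution with
tensor $T|_{E^0}$.\qed

\begin{lemma}\label{cones}
If $S\equiv0$ and $w\in\Delta$ everywhere, then $(f,\tilde f)$ is locally a conical
pair.
\end{lemma}

\proof Define $\Phi(x,s,t)=sF(x)+tG(x)$. By (\ref{FG}), on a neighborhood $C$ of a
point $(x,1,0)$ this is a Lorentzian cone whose tangent space is $V$. So we may
identify $TC$ with the pull-back of $V$, and its Levi-Civita connection with
$\nabla^V$. By Lemma~\ref{parallel}, $\T$ is a parallel orthogonal tensor on $C$.

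At each point let $\mathcal K=\spa\{F,G\}\oplus\hat\Delta$. This is a Lorentzian
subspace, and $\d v=\nabla^Vv$ for every section $v$ of $V$ with values in
$\mathcal K$. Since $\Delta$ is $T$-invariant and contains $w$, formula
(\ref{calT}) shows that $\mathcal K$ is $\T$-invariant. As $\Phi\in\mathcal K$, we
obtain
\begin{equation}\label{poly}
(p(\T)\Phi)_*=p(\T)\Phi_*
\end{equation}
for every real polynomial $p$.

The map $\T$ preserves the time orientation, because $\T F=G$. By the normal form
of Lorentz transformations, $V$ is an orthogonal sum $V_0\oplus\cdots\oplus V_r$ of
the following kind. The summand $V_0$ is Lorentzian, and is the sum of the
generalized eigenspaces of the positive eigenvalues. On each of the other
summands, either $\T=-I$ or $\T=\cos\theta_jI+\sin\theta_jJ$, where $J$ is an
orthogonal complex structure and the angles $\theta_j\in(0,\pi)$ are distinct.
Since $\T$ is parallel, the projections $\pi_j$ onto the $V_j$ and the tensors
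$J\pi_j$ are polynomials in $\T$ with constant coefficients.

Thus the $V_j$ are parallel, and locally $C=C_0\times\cdots\times C_r$. By
(\ref{poly}), the map $\Phi_j=\pi_j\Phi$ depends only on the point of $C_j$ and is
a cone with tangent space $V_j$. The identities $\<\Phi_i,\Phi_j\>=0$, $i\neq j$,
hold in independent variables, so the linear spans of the $\Phi_j$ are mutually
orthogonal. The span $\R^{N_j}$ of $\Phi_j$, $j\geq1$, is Euclidean because it is
orthogonal to $V_0$. Let $\Les_0$ be the orthogonal complement of their sum.

If $V_j$ carries a complex structure, then $J$ is parallel, and the one-form
$J\Phi_{j*}$ is exact by (\ref{poly}). The normal component of its exterior
derivative vanishes, which says that $\Phi_j$ is a minimal Kaehler cone. Moreover
$\T\Phi_j=\Phi_j^{\theta_j}$.

It remains to describe $\T\Phi_0$. Let $L$ be the endomorphism of $\Les^{N+2}$ that
equals $(\T-I)\pi_0$ on $V$ and vanishes on $V^\perp$. The subspace
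$V\cap\mathcal K^\perp$ is Euclidean and $\T$-invariant. On it $\T$ is semisimple
and has no positive eigenvalue other than $1$. So $L$ vanishes on
$\mathcal K^\perp$ and takes values in $\mathcal K$. For a section $v$ of $V$ we get
$\d(Lv)=\nabla^V(Lv)=L\,\d v$. For a section $\xi$ of $V^\perp$ we have
$\d\xi\in\mathcal K^\perp$, hence $L\,\d\xi=0=\d(L\xi)$. Therefore $L$ is constant.
Then $\tau=I+L$ is a Lorentz transformation, the image of $\tau-I$ lies in $V_0$ at
every point, and $\T\Phi_0=\tau\Phi_0$.

We have shown that $\tilde\Phi=\T\Phi$ has the required form. The restrictions of
$\Phi$ and $\tilde\Phi$ to $\{s=1,\,t=0\}$ are $F$ and $G$.\qed

\noindent{\it Proof of Theorem \ref{main}:} The converse follows from
Propositions~\ref{warp} and~\ref{conical}. For the direct statement we work near a
point of $M^*$, where there are four possibilities.

\smallskip\noindent\emph{Case $U=0$, $w\equiv0$.} Here $T^{-1}=T$, so $S\equiv0$, and
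Lemma~\ref{cones} gives $(iii)$.

\smallskip\noindent\emph{Case $U=0$, $w\neq0$.} By (\ref{rank1}), one of the two
eigenbundles is a line. The other has rank $n-1\geq2$, so it is orthogonal to $w$.
Lemma~\ref{split} gives $(i)$.

\smallskip\noindent\emph{Case $U\neq0$, $S\equiv0$.} Lemmas~\ref{key}$(c)$
and~\ref{cones} give $(iii)$.

\smallskip\noindent\emph{Case $U\neq0$, $S\neq0$.} By Lemma~\ref{key} we have
$\dim U=2$ and $w\in U$. Apply Lemma~\ref{split} with
$\mathcal E=\{\eps:E_\eps\neq0\}$, which is nonempty since $n\geq3$. We obtain a pair
of surfaces $(F_0,G_0)$ whose tensor $T$ has nonreal eigenvalues. By
(\ref{adapted}) for this pair, both $\a$ and $\a(\cdot,T\cdot)$ are trace-free. So
the Laplacians of $F_0$ and $G_0$ lie in the common sphere, which is therefore the
central sphere of both surfaces. This gives $(ii)$.\qed

\section{Proof of Theorem \ref{hyp}}

We first study the surfaces that appear in the last case above. Let $(F,G)$ be a
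two-dimensional solution for which $T$ is nowhere symmetric. Choose a conformal
coordinate $z=x+iy$ such that $T\d_z=e^{i\phi}\d_z$ with $0<\phi<\pi$, and set
$$
\mu=\<\d_z,\d_{\bar z}\>,\quad Z=e^{i\phi/2}\widehat{\d_z},\quad
\kappa=e^{i\phi/2}\a(\d_z,\d_z),\quad\psi=\phi_{zz}-(\log\mu)_z\phi_z.
$$
Equation (\ref{dT}) gives $\<w,\d_z\>=i\phi_z/2$, and hence
\begin{equation}\label{Spsi}
\<S\d_z,\d_z\>=i\psi/2.
\end{equation}
Equations (\ref{FG}) and (\ref{dW}) become
\begin{equation}\label{frame}
\begin{gathered}
F_z=e^{-i\phi/2}Z+\tfrac i2\phi_zF,\qquad G_z=e^{i\phi/2}Z-\tfrac i2\phi_zG,\\
Z_z=(\log\mu)_zZ+\kappa,\qquad Z_{\bar z}=\mu(e^{-i\phi/2}F+e^{i\phi/2}G),\\
\xi_z=\nabla^\perp_z\xi-\mu^{-1}\<\kappa,\xi\>\bar Z\quad\mbox{for }\xi\in\Gamma(V^\perp).
\end{gathered}
\end{equation}
The mixed derivatives of $F$ agree if and only if
\begin{equation}\label{sg}
\phi_{z\bar z}=2\mu\sin\phi,
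\end{equation}
and the same holds for $G$. The $Z$-component of $Z_{z\bar z}=Z_{\bar zz}$ is
\begin{equation}\label{gauss}
(\log\mu)_{z\bar z}=2\mu\cos\phi+|\kappa|^2/\mu,
\end{equation}
and its $V^\perp$-component is $\nabla^\perp_{\bar z}\kappa=0$.

Suppose that $q$ is a constant vector with $\<G,q\>=\eps\<F,q\>\neq0$. Eliminating
$\<Z,q\>$ from the first line of (\ref{frame}) shows that $\<F,q\>$ is a constant
multiple of $e^{i\phi/2}-\eps e^{-i\phi/2}$. After rescaling $q$ we get
\begin{equation}\label{comp}
\<F,q\>=\eps\<G,q\>=\begin{cases}\sin(\phi/2)&\mbox{if }\eps=1,\\ \cos(\phi/2)&\mbox{if }\eps=-1,\end{cases}
\qquad\<Z,q\>=\iota_\eps\phi_z/2,
\end{equation}
where $\iota_1=1$ and $\iota_{-1}=-i$. Now let $q$ be any section satisfying
(\ref{comp}), with $V^\perp$-component $\xi$. By (\ref{frame}) and (\ref{sg}), it is
constant if and only if
\begin{equation}\label{xi}
\<\kappa,\xi\>=\frac{\iota_\eps\psi}2\qquad\mbox{and}\qquad
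\nabla^\perp_z\xi=-\frac{\bar\iota_\eps\phi_{\bar z}}{2\mu}\,\kappa.
\end{equation}
Its length is given by
\begin{equation}\label{norm}
\<q,q\>=\cos\phi-\eps+|\phi_z|^2/(2\mu)+|\xi|^2.
\end{equation}

\begin{lemma}\label{exist}
Let $\mathcal E\subset\{1,-1\}$ have $\ell\geq1$ elements, and let $b_\eps\in\R$ for
$\eps\in\mathcal E$. On a simply connected domain, let $\mu>0$ and
$\phi\in(0,\pi)$ be functions such that
$$
H_\eps^2:=b_\eps-\cos\phi-|\phi_z|^2/(2\mu)>0.
$$
Assume that (\ref{sg}) holds, and that (\ref{gauss}) holds with
$|\kappa|^2=\frac14|\psi|^2\sum H_\eps^{-2}$. Then $(\mu,\phi)$ comes from a pair of
dual surfaces in $\Sf^{2+\ell}$, and there are mutually orthogonal constant vectors
$q_\eps$ that satisfy (\ref{comp}) and $\<q_\eps,q_\eps\>=b_\eps-\eps$.
\end{lemma}

\proof Take a trivial Lorentzian bundle with frame $F,G,Z,\bar Z,\xi_\eps$. The
inner products of $F,G,Z,\bar Z$ are as above, and the $\xi_\eps$ are orthogonal to
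these and to each other, with $|\xi_\eps|^2=H_\eps^2$. Set
$\kappa=\frac12\psi\sum\iota_\eps H_\eps^{-2}\xi_\eps$, so that the first equation in
(\ref{xi}) holds for each $\xi_\eps$. Define $\nabla^\perp$ by the second one. This
connection is metric, because (\ref{sg}) gives
$(H_\eps^2)_z=-\psi\phi_{\bar z}/(2\mu)$ and because
$\bar\iota_1\iota_{-1}+\bar\iota_{-1}\iota_1=0$. Then (\ref{frame}) defines a metric
connection on the whole bundle. The sections $q_\eps$ given by (\ref{comp}) and
$\xi_\eps$ are parallel and mutually orthogonal, and their lengths are given by
(\ref{norm}).

The curvature annihilates the $q_\eps$, and by (\ref{sg}) also $F$ and $G$. Hence it
is a multiple of $v_1\wedge v_2$, where $v_1,v_2$ span the orthogonal complement of
these sections. This plane projects isomorphically onto $W$, since the $\xi_\eps$
span $V^\perp$. By (\ref{gauss}) the component of the curvature from $W$ to $W$
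vanishes, so the connection is flat. In a parallel trivialization, $F$ and $G$ are
the required surfaces.\qed

\begin{proposition}\label{pde}
Let $f_0,\tilde f_0$ be umbilic-free dual surfaces in $\Sf^3$, with $T$ nowhere
symmetric, that induce the same metric from $\Q_q$. Normalize $q$ by (\ref{comp}).
Then, locally on an open dense subset and for a suitable coordinate $z$, the angle
$\phi$ and the mean curvature $H$ of $f_0$ in $\Q_q$ satisfy
\begin{equation}\label{P}
H_z\phi_z=H^2+\cos\phi-b<0,\qquad H_z\phi_{z\bar z}=-\phi_{\bar z}\sin\phi,
\end{equation}
where $b=\eps+\<q,q\>$.

Conversely, for either sign $\eps$, every solution of (\ref{P}) with $H\neq0$ and
$0<\phi<\pi$ gives locally such a pair in the space form of curvature $\eps-b$, and
this pair has $S\neq0$. The second equation in (\ref{P}) follows from the first
wherever $\phi_x\phi_y\neq0$.
\end{proposition}

\proof Let $\nu$ be a unit section of $V^\perp$. Since $\kappa$ is holomorphic and
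nonzero, we can choose $z$ so that $\kappa=\iota_\eps\nu$. The vector
$\nu-\<\nu,q\>F/\<F,q\>$ is a unit normal of $f_0$ in $\Q_q$, and the corresponding
mean curvature is $H=\<\nu,q\>$. Thus $\xi=H\nu$, and (\ref{xi}) reads
$$
\psi=2H,\qquad H_z=-\phi_{\bar z}/(2\mu).
$$
By (\ref{sg}) we have $\phi_z\neq0$ on an open dense set. There (\ref{norm}) and
(\ref{sg}) give (\ref{P}).

Conversely, assume the first condition in (\ref{P}), and define $\mu>0$ by
$|\phi_z|^2/(2\mu)=b-H^2-\cos\phi$. Then $H_z=-\phi_{\bar z}/(2\mu)$, so
$\psi=-2\mu H_{z\bar z}$ is real, and the second equation in (\ref{P}) is equivalent
to (\ref{sg}). Differentiating the definition of $\mu$ gives
$$
(\psi-2H)\phi_{\bar z}+(\phi_{z\bar z}-2\mu\sin\phi)\phi_z=0.
$$
Where $\phi_x\phi_y\neq0$, the numbers $\phi_z$ and $\phi_{\bar z}$ are independent
over $\R$, so (\ref{sg}) follows. In any case (\ref{sg}) implies $\psi=2H$.
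Differentiating this with respect to $\bar z$ and using (\ref{sg}), we obtain
$$
\big(2\mu\cos\phi-(\log\mu)_{z\bar z}\big)\phi_z=-\phi_z/\mu,
$$
which is (\ref{gauss}) with $|\kappa|=1$. Now Lemma~\ref{exist} applies with
$\mathcal E=\{\eps\}$, and $S\neq0$ by (\ref{Spsi}).\qed

Set $\Gamma=H^2+\cos\phi-b$. The first equation in (\ref{P}) can be written as
$$
H_y=-H_x\phi_y/\phi_x,\qquad\phi_y^2=\phi_x(4\Gamma-H_x\phi_x)/H_x.
$$
Prescribe on $y=0$ any analytic functions $H\neq0$ and $\phi\in(0,\pi)$ with
$4\Gamma<H_x\phi_x<0$. By the Cauchy--Kovalevskaya theorem, they extend to a local
solution with $\phi_x\phi_y\neq0$. Such data exist for every $b>-1$. Taking
$\eps=1$, we obtain pairs in space forms of positive, zero and negative curvature.

Consider the warped products over a pair given by Lemma~\ref{exist}, with the
vectors $q_\eps$ as data. By the proof of Proposition~\ref{warp}, their tensor $T$
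is that of the surfaces on $TM_0$ and is $\eps I$ on $TM_\eps$. Their vector field
$w$ is the lift of that of the surfaces. The leaves $M_0$ are totally geodesic, so
(\ref{Spsi}) still holds. By Corollary~\ref{nontrivial}, \emph{these warped products
are nontrivial and have a regular congruence wherever $\psi\neq0$}.

\begin{remark}\rm
The value $\ell=2$ cannot be omitted from Theorem~\ref{main}. Take
$\mathcal E=\{1,-1\}$ in Lemma~\ref{exist}, and let $\mu$ and $\phi$ depend only on
$x$. Then (\ref{sg}) and (\ref{gauss}) form a system of ordinary differential
equations that can be solved for $\phi''$ and $\mu''$. Initial data with $\phi'=0$
and $b_{\pm1}>\cos\phi$ give a local solution with $\psi\neq0$. The warped products
are nontrivial, and both $1$ and $-1$ are eigenvalues of $T$ besides
$e^{\pm i\phi}$. This does not happen for the other types: in $(i)$ the tensor $T$
is symmetric, in $(ii)$ with $\ell=1$ it has at most three eigenvalues, and a
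nontrivial pair in $(iii)$ is not regular.
\end{remark}

\noindent{\it Proof of Theorem \ref{hyp}:} We go through the cases in the proof of
Theorem~\ref{main}. In each of them the codimensions of the factors add up to one.

Suppose that the pair is a warped product over curves. If the curves had
codimension zero, they would be two arc-length parametrizations of the conic
$\Q_{q_1}\subset\Les^3$. They would then differ by a Lorentz transformation fixing
$q_1$, whose extension by the identity would take $f$ to $\tilde f$. Hence the
curves have codimension one and $h_1$ is a local diffeomorphism. This is $(i)$.

Suppose that $U\neq0$ and $S\neq0$, so that the pair is a warped product over
surfaces. By (\ref{G2}) we have $\a(e,e)\neq0$. Since $V^\perp$ has rank one, the
ratio of the numbers $\<\a(e,e),\a(Y,Y)\>$ for unit vectors $Y\in E_1$ and
$Y\in E_{-1}$ would be real. By (\ref{G2}) it would equal
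$(1+\lambda)/(1-\lambda)$, which is not real. Thus $\ell=1$. The surfaces are
umbilic-free because $\a(e,e)\neq0$, so they have codimension one and $h_1$ is a
local diffeomorphism. This is $(ii)$, and Proposition~\ref{pde} applies.

Suppose that the pair is conical. By Proposition~\ref{conical}, some Kaehler factor
is not holomorphic. It is then not totally geodesic, so it has codimension one. All
other factors are open subsets of linear subspaces, on which $\tilde\Phi$ differs
from $\Phi$ by a linear isometry. Absorbing them into $\Phi_0$ gives $(iii)$.

The existence assertion for $(ii)$ follows from Proposition~\ref{pde} and the two
paragraphs after it. A Kaehler factor as in $(iii)$ spans a space of odd dimension,
so it is not holomorphic. The assertions on $(iii)$ therefore follow from
Proposition~\ref{conical} and Example~\ref{quartic}.\qed

\end{document}
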